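\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\Step}[2]{\smallskip\noindent``(#1) $\Rightarrow$ (#2)''}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the small-gain criteria]{A short proof of the small-gain criteria for resolvent positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{47B65, 47D06, 47A10}
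\keywords{resolvent positive operator, spectral bound, small-gain condition, ordered Banach space, positive semigroup}

\begin{abstract}
	Gl\"uck and Mironchenko proved that a resolvent positive operator $A$ on an ordered Banach space with normal and generating cone has negative spectral bound $s(A)$ precisely when it satisfies any one of several \emph{small-gain conditions}.
	We give a short and self-contained proof of their theorem.
	The main step applies a small-gain estimate to the partial sums of the Taylor series of the resolvent.
	This bounds the radius of convergence from below and thereby locates the entire complex spectrum.

	The argument needs neither approximate eigenvectors nor the decomposition and duality theorems for cones.
	The theorem that a finite $s(A)$ is a spectral value, on which the original proof rests, is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

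Gl\"uck and Mironchenko \cite[Theorem~3.1]{GM25} characterized the inequality $s(A)<0$ for the spectral bound of a resolvent positive operator $A$ by the way $A$ acts on positive vectors.
One of their criteria requires the distance from $Ax$ to the positive cone to be at least a fixed positive multiple of $\norm{x}$ for all positive $x \in \dom{A}$.
Their theorem extends a result of Stern \cite{Stern82} to infinite dimensions, and it has a discrete-time predecessor in \cite{GM21}.
It applies in particular to generators of positive $C_0$-semigroups, for which $s(A)<0$ is, on many spaces, the same as uniform exponential stability.

\subsection*{The known proof}

The substantial part of the theorem is that the small-gain conditions force $s(A)<0$.
These conditions only involve positive vectors, whereas the conclusion concerns the complex spectrum.
In \cite{GM25} this gap is bridged by a theorem of Perron--Frobenius type, quoted from \cite[Proposition~3.11.2]{ABHN11}: one has $s(A)<\infty$, and $s(A)$ is a spectral value unless the spectrum is empty.
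For general normal and generating cones, such results are customarily derived from the theorems of Bernstein or Pringsheim.
Four further ingredients enter the proof:
\begin{enumerate}[label=(\arabic*)]
	\item a connectedness argument for the positivity of the resolvent to the right of the real spectrum \cite[Proposition~2.1(a)]{GM25};
	\item the construction of a positive approximate eigenvector \cite[Lemma~3.2]{GM25};
	\item the theorem that a generating cone admits decompositions with uniform norm bounds \cite[Theorem~2.37]{AT07};
	\item the theorem that the dual of a normal cone is generating \cite[Theorem~4.5]{KLS89}.
\end{enumerate}

\subsection*{Contributions}

We prove the full theorem without the Perron--Frobenius type result and without (1)--(4).
The idea is to work with the Taylor series of the resolvent at a large real point $\lambda$.
Its coefficients are positive, and it converges up to the nearest spectral value.
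If $s(A)<0$, the series reaches the origin, so the resolvent is positive there.
Conversely, a small-gain estimate bounds the partial sums slightly beyond the origin.
This yields a disc around $\lambda$ that is free of spectrum, and as $\lambda\to\infty$ these discs exhaust a half plane.

Only textbook functional analysis is used: the spectral radius formula and the Hahn--Banach, uniform boundedness and closed graph theorems.
Section~\ref{sec:basics} fixes the setting and recalls the Taylor series.
Section~\ref{sec:stability} contains the proof, followed by a discussion of related arguments, of the assumptions, and of the discrete-time case.

\subsection*{Notation and terminology}

We write $\id$ for the identity operator, $r(T)$ for the spectral radius of a bounded operator $T$, and $\langle x',x\rangle$ for the value of a functional $x'$ at $x$.
We set $\dist(x,S):=\inf_{y\in S}\norm{x-y}$, and we agree that $\inf\emptyset=\infty$, $\sup\emptyset=-\infty$ and $1/\infty=0$.

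\section{Ordered Banach spaces and resolvents}
\label{sec:basics}

\subsection{Cones and resolvent positive operators}

Let $X$ be a real Banach space and let $X^+\subseteq X$ be a closed convex cone with $X^+\cap(-X^+)=\{0\}$.
The pair $(X,X^+)$ is called an \emph{ordered Banach space}, and $x\le y$ stands for $y-x\in X^+$.
The cone is \emph{generating} if $X=X^+-X^+$.
It is \emph{normal} if there is a constant $C>0$ such that
\begin{align}
	\label{eq:normal}
	0\le x\le y \qquad\Rightarrow\qquad \norm{x}\le C\norm{y}.
\end{align}
A bounded operator on $X$ is \emph{positive} if it maps $X^+$ into itself, and a functional is positive if it maps $X^+$ into $[0,\infty)$.
Since $X^+$ is closed, limits of positive operators are positive.

Let $A:X\supseteq\dom{A}\to X$ be a closed linear operator.
Its spectrum $\sigma(A)$, its resolvent set $\rho(A)$ and its resolvent $\Res(\lambda,A)=(\lambda-A)^{-1}$ are taken in the complexification $X_\C=X+iX$.
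For real $\lambda\in\rho(A)$ we also regard the resolvent as an operator on $X$.
By the closed graph theorem, a real number $\lambda$ lies in $\rho(A)$ as soon as $\lambda-A:\dom{A}\to X$ is bijective.
We put
\begin{align*}
	s(A):=\sup\{\re z:\, z\in\sigma(A)\}
	\qquad\text{and}\qquad
	s_\R(A):=\sup\big(\sigma(A)\cap\R\big).
\end{align*}
Following Arendt \cite{Arendt87}, we call $A$ \emph{resolvent positive} if $\Res(\lambda,A)$ exists and is positive for all sufficiently large real $\lambda$.
The domain of $A$ need not be dense.

\subsection{The Taylor series of the resolvent}

The next lemma is standard, see \cite[Section~IV.1]{EN00}, and does not involve any order structure.

\begin{lemma}
	\label{lem:taylor}
	Let $A$ be a closed operator on a complex Banach space and let $\lambda\in\rho(A)$.
	Set $R:=\Res(\lambda,A)$ and $d:=\dist(\lambda,\sigma(A))$.
	Then the power series $\sum_{n=0}^\infty w^nR^{n+1}$ has radius of convergence $d$ in operator norm, and its sum is $\Res(\lambda-w,A)$ for $\modulus{w}<d$.
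\end{lemma}

\begin{proof}
	On $\dom{A}$ we have $(\lambda-w)-A=(\id-wR)(\lambda-A)$.
	Hence $\lambda-w\in\sigma(A)$ if and only if $w\ne0$ and $1/w\in\sigma(R)$.
	So $r(R)=1/d$, and the spectral radius formula gives the radius of convergence.
	For $\modulus{w}<d$, expand $\Res(\lambda-w,A)=R(\id-wR)^{-1}$ into a Neumann series.
\end{proof}

\section{Small-gain conditions and spectral stability}
\label{sec:stability}

\subsection{The theorem and its proof}

Here is the result, with the conditions numbered and named as in \cite[Theorem~3.1]{GM25}.

\begin{theorem}[Gl\"uck--Mironchenko]
	\label{thm:main}
	Suppose that the cone of the ordered Banach space $(X,X^+)$ is normal and generating.
	For a resolvent positive operator $A:X\supseteq\dom{A}\to X$, the following conditions are equivalent.
	\begin{enumerate}[label=\upshape(\roman*)]
		\item \emph{Spectral stability:}
		One has $s(A)=s_\R(A)<0$.

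		\item \emph{Positive resolvent at $0$:}
		$A$ maps $\dom{A}$ bijectively onto $X$, and the operator $\Res(0,A)=-A^{-1}$ is positive.

		\item \emph{Monotone bounded invertibility property:}
		For some $c>0$, all vectors $x\in\dom{A}\cap X^+$ and $y\in X^+$ with $-Ax\le y$ satisfy $\norm{x}\le c\norm{y}$.

		\item \emph{Uniform small-gain condition:}
		For some $\eta>0$, all $x\in\dom{A}\cap X^+$ satisfy $\dist(Ax,X^+)\ge\eta\norm{x}$.

		\item \emph{Robust small-gain condition:}
		For some $\varepsilon>0$, one has $(A+P)x\not\ge0$ for all non-zero $x\in\dom{A}\cap X^+$ and all positive operators $P$ on $X$ with $\norm{P}\le\varepsilon$.

		\item \emph{Rank-$1$ robust small-gain condition:}
		Condition {\upshape(v)} holds when $P$ is restricted to operators of rank $1$.
	\end{enumerate}
\end{theorem}

The passage from positive vectors to the complex spectrum takes place in the following lemma.

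\begin{lemma}
	\label{lem:key}
	Let $A$ be a resolvent positive operator on an ordered Banach space $(X,X^+)$ with generating cone.
	If $A$ satisfies condition~{\upshape(iii)} with constant $c$, then $s(A)\le-1/c$.
\end{lemma}

\begin{proof}
	Fix $\delta\in(0,1/c)$.
	Let $\lambda>0$ be so large that $R:=\Res(\lambda,A)$ exists and is positive, and put $q:=\lambda+\delta$.
	For $y\in X^+$ consider the partial sums
	\begin{align*}
		x_0:=0,\qquad x_n:=\sum_{k=0}^{n-1}q^kR^{k+1}y\in\dom{A}\quad(n\ge1).
	\end{align*}
	They satisfy $0\le x_n\le x_{n+1}$ and $(\lambda-A)x_{n+1}=y+qx_n$, so
	\begin{align*}
		-Ax_{n+1}=y+qx_n-\lambda x_{n+1}\le y+\delta x_{n+1}.
	\end{align*}
	Condition~(iii) gives $\norm{x_{n+1}}\le c\norm{y}+c\delta\norm{x_{n+1}}$.
	As $c\delta<1$, the sequence $(x_n)$ is bounded, and hence so are its increments $q^nR^{n+1}y$.

	The cone spans $X_\C$ over $\C$, so the uniform boundedness theorem shows that $\sup_n\norm{q^nR^{n+1}}<\infty$.
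	The power series in Lemma~\ref{lem:taylor} therefore has radius of convergence at least $q$.
	This means that every $z\in\sigma(A)$ satisfies $\modulus{\lambda-z}\ge\lambda+\delta$, and squaring yields
	\begin{align*}
		\re z\le-\delta+\frac{\modulus{z}^2}{2\lambda}.
	\end{align*}
	Now let $\lambda\to\infty$ and then $\delta\uparrow1/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let (i$'$) denote the condition $s(A)<0$.
	We first show that (i$'$) and (ii)--(vi) are equivalent, and then that $s(A)=s_\R(A)$.
	Let $C$ be the constant from~\eqref{eq:normal}.

	\Step{i$'$}{ii}
	Choose $\lambda>0$ such that $R:=\Res(\lambda,A)$ is positive.
	Since $\dist(\lambda,\sigma(A))\ge\lambda-s(A)>\lambda$, Lemma~\ref{lem:taylor} applies with $w=\lambda$.
	It shows that $\Res(0,A)=\sum_{n=0}^\infty\lambda^nR^{n+1}$, which is positive.

	\Step{ii}{iv}
	For $x\in\dom{A}\cap X^+$ and $z\in X^+$ we have
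	\begin{align*}
		0\le x\le x+\Res(0,A)z=\Res(0,A)(z-Ax),
	\end{align*}
	and thus $\norm{x}\le C\norm{\Res(0,A)}\norm{z-Ax}$.
	Take the infimum over $z$.

	\Step{iv}{v}
	Put $\varepsilon:=\eta/2$.
	If $x\in\dom{A}\cap X^+$, $\norm{P}\le\varepsilon$ and $(A+P)x\ge0$, then $\eta\norm{x}\le\dist(Ax,X^+)\le\norm{Px}\le\frac{\eta}{2}\norm{x}$, so $x=0$.

	\Step{v}{vi}
	The latter is a special case of the former.

	\Step{vi}{iii}
	Let $x\in\dom{A}\cap X^+$ and $y\in X^+$ satisfy $-Ax\le y$.
	We show that $\norm{x}\le(C/\varepsilon)\norm{y}$.
	We may assume that $x\ne0$.
	We may also assume that $y\ne0$, since otherwise we can replace $y$ with $tx$ and let $t\downarrow0$.

	By~\eqref{eq:normal}, the convex set $x+X^+$ does not meet the open ball of radius $\norm{x}/C$ around $0$.
	The Hahn--Banach separation theorem provides a functional $x'$ of norm $1$ such that
	\begin{align*}
		\langle x',x+z\rangle\ge\norm{x}/C\qquad\text{for all }z\in X^+.
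	\end{align*}
	Being bounded below on the cone, $x'$ is positive.
	So
	\begin{align*}
		Pv:=\frac{\langle x',v\rangle}{\langle x',x\rangle}\,y\qquad(v\in X)
	\end{align*}
	defines a positive operator of rank $1$, and $(A+P)x=Ax+y\ge0$.
	Condition~(vi) thus forces $\varepsilon<\norm{P}\le C\norm{y}/\norm{x}$.

	\Step{iii}{i$'$}
	This is Lemma~\ref{lem:key}.

	\smallskip
	It remains to prove that $s(A)=s_\R(A)$.
	For each $\mu\in\R$ the operator $A-\mu$ is resolvent positive, and for this operator the equivalence of (i$'$) and (ii) reads
	\begin{align}
		\label{eq:shift}
		s(A)<\mu\qquad\Longleftrightarrow\qquad\mu\in\rho(A)\text{ and }\Res(\mu,A)\text{ is positive}.
	\end{align}
	In particular, $s(A)<\infty$.
	If $s(A)$ were a point of $\rho(A)$, then $\Res(s(A),A)=\lim_{\mu\downarrow s(A)}\Res(\mu,A)$ would be positive, and~\eqref{eq:shift} would give $s(A)<s(A)$.
	Hence either $s(A)\in\sigma(A)$ or $s(A)=-\infty$.
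	In both cases $s(A)=s_\R(A)$.
\end{proof}

\subsection{Relation to earlier arguments}

The implications (iv)~$\Rightarrow$~(v)~$\Rightarrow$~(vi) are proved as in \cite{GM25}, and our (ii)~$\Rightarrow$~(iv) is a variant of the proof of (ii)~$\Rightarrow$~(iii) given there.
The rank-$1$ operator is also due to Gl\"uck and Mironchenko \cite{GM21,GM25}.
They build it from an approximate eigenvector, while we build it from an arbitrary pair $x,y$.
The conclusions of the last paragraph of the proof, including~\eqref{eq:shift}, are known \cite[Proposition~3.11.2]{ABHN11}.

Estimating the partial sums of a positive Neumann series is a classical device.
It appears in the theory of regular splittings of matrices \cite{Varga62,OR67} and in Voigt's perturbation theorem for resolvent positive operators \cite{Voigt89}; the splitting behind Lemma~\ref{lem:key} is $-A-\delta=(\lambda-A)-q$.
Conditions of the types (iii) and (iv) are studied in connection with monotone iterations in \cite{MKG21}.
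For order-theoretic proofs of Perron--Frobenius type theorems for bounded operators and ordered algebras, see \cite{Bonsall58,SS06}, and for the transfer of such results from the resolvent to $A$, see \cite{KK12}.
Briat \cite[Section~4.2]{Briat26} proves criterion~(ii) directly for positive semigroups on spaces of trace class operators, using that the trace norm is additive on the cone.

What shortens the present proof is that (iii) itself bounds the partial sums, and does so beyond the origin.
No information about the spectrum is therefore needed in advance.

\subsection{The assumptions on the cone}

Lemma~\ref{lem:key} does not require normality.
Moreover, (iv) implies (iii) with $c=1/\eta$ for every cone, since $Ax+y\ge0$ gives $\dist(Ax,X^+)\le\norm{y}$.
So (iv) implies $s(A)\le-\eta$ whenever the cone is generating, although $s(A)$ and $s_\R(A)$ can differ in this generality \cite[Examples~2.3(a)]{GM25}.
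The operator $A=-\eta\id$ on $\R$ shows that the bound is sharp.

Neither assumption can be removed from Theorem~\ref{thm:main}.
The operator $A=-\id$ always satisfies (i), and for this operator (iii) is the definition of normality.
For $X=\R$ with the normal cone $X^+=\{0\}$, the operator $A=\id$ satisfies (iii)--(vi) but not (i).

\subsection{The discrete-time case}

The same iteration proves \cite[Theorem~3.3]{GM21}.
That result states that, for a normal and generating cone, a positive operator $T$ on $X$ satisfies $r(T)<1$ if and only if $A:=T-\id$ satisfies any one of the conditions (ii)--(vi).

Indeed, $A$ is resolvent positive by the Neumann series, and $r(T)<1$ implies $s(A)<0$.
In view of Theorem~\ref{thm:main}, we only have to derive $r(T)<1$ from (iii).
Let $\delta\in(0,1/c)$ and $y\in X^+$, and define $x_0:=0$ and $x_{n+1}:=y+(1+\delta)Tx_n$.
The increments $x_{n+1}-x_n=(1+\delta)^nT^ny$ are positive, and
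\begin{align*}
	-Ax_{n+1}\le x_{n+1}-Tx_n=y+\delta Tx_n\le y+\delta x_{n+1}.
\end{align*}
As in Lemma~\ref{lem:key}, it follows that $\sup_n\norm{(1+\delta)^nT^n}<\infty$, so $r(T)\le1/(1+\delta)<1$.

\begin{thebibliography}{99}

\bibitem{AT07}
C.~D. Aliprantis and R.~Tourky.
\newblock {\em Cones and duality}.
\newblock American Mathematical Society, Providence, RI, 2007.

\bibitem{Arendt87}
W.~Arendt.
\newblock Resolvent positive operators.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 54:321--349, 1987.

\bibitem{ABHN11}
W.~Arendt, C.~J.~K. Batty, M.~Hieber, and F.~Neubrander.
\newblock {\em Vector-valued Laplace transforms and Cauchy problems}.
\newblock Birkh\"auser, Basel, 2nd edition, 2011.

\bibitem{Bonsall58}
F.~F. Bonsall.
\newblock Linear operators in complete positive cones.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 8:53--75, 1958.

\bibitem{Briat26}
C.~Briat.
\newblock Covariance systems on Hilbert spaces.
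\newblock Preprint, arXiv:2612.42325.

\bibitem{EN00}
K.-J. Engel and R.~Nagel.
\newblock {\em One-parameter semigroups for linear evolution equations}.
\newblock Springer, New York, 2000.

\bibitem{GM21}
J.~Gl\"uck and A.~Mironchenko.
\newblock Stability criteria for positive linear discrete-time systems.
\newblock {\em Positivity}, 25(5):2029--2059, 2021.

\bibitem{GM25}
J.~Gl\"uck and A.~Mironchenko.
\newblock Stability criteria for positive semigroups on ordered Banach spaces.
\newblock {\em J. Evol. Equ.}, 25, Paper No.~12, 2025.
\newblock Numbering as in arXiv:2210.13566.

\bibitem{KK12}
A.~Kanigowski and W.~Kryszewski.
\newblock Perron--Frobenius and Krein--Rutman theorems for tangentially positive operators.
\newblock {\em Cent. Eur. J. Math.}, 10(6):2240--2263, 2012.

\bibitem{KLS89}
M.~A. Krasnosel'skii, E.~A. Lifshits, and A.~V. Sobolev.
\newblock {\em Positive linear systems. The method of positive operators}.
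\newblock Heldermann, Berlin, 1989.

\bibitem{MKG21}
A.~Mironchenko, C.~Kawan, and J.~Gl\"uck.
\newblock Nonlinear small-gain theorems for input-to-state stability of infinite interconnections.
\newblock {\em Math. Control Signals Systems}, 33:573--615, 2021.

\bibitem{OR67}
J.~M. Ortega and W.~C. Rheinboldt.
\newblock Monotone iterations for nonlinear equations with application to Gauss--Seidel methods.
\newblock {\em SIAM J. Numer. Anal.}, 4:171--190, 1967.

\bibitem{SS06}
T.~I. Seidman and H.~Schneider.
\newblock The spectral radius in partially ordered algebras.
\newblock {\em Linear Algebra Appl.}, 417:347--369, 2006.

\bibitem{Stern82}
R.~J. Stern.
\newblock A note on positively invariant cones.
\newblock {\em Appl. Math. Optim.}, 9:67--72, 1982.

\bibitem{Varga62}
R.~S. Varga.
\newblock {\em Matrix iterative analysis}.
\newblock Prentice-Hall, Englewood Cliffs, NJ, 1962.

\bibitem{Voigt89}
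J.~Voigt.
\newblock On resolvent positive operators and positive $C_0$-semigroups on $AL$-spaces.
\newblock {\em Semigroup Forum}, 38:263--266, 1989.

\end{thebibliography}

\end{document}
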